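\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\qq}{\mathcal Q}
\newcommand{\kx}{K[x]}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta^L}
\newcommand{\mi}{m_\infty}
\newcommand{\bct}{B^{\operatorname{ct}}}
\newcommand{\kpi}{\operatorname{KP}_\infty(\qq)}

\title[Minimal limit key polynomials: a short proof]{A short proof of the structure theorem for minimal limit key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nart and Novacoski described the minimal limit key polynomials of a vertically bounded set of key polynomials, for valuations of any rank. The positive exponents that occur are powers of the residue characteristic, and the corresponding coefficients have ultimately constant value. We derive their theorem from one congruence between derivatives and an elementary estimate for division with remainder. The only result we quote is that the truncation at a key polynomial is a valuation.
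\end{abstract}

\maketitle

\section*{Introduction}
Fix a valued field $(K,v)$, denote by $p$ the characteristic exponent of its residue field, and consider a valuation $\nu$ on $\kx$ extending $v$.

By the work of S. Mac Lane \cite{mcla} and M. Vaqui\'e \cite{Vaq}, one can approach $\nu$ by a chain of valuations in which each step is governed by a key polynomial or by a limit key polynomial. The limit steps account for the defect of finite extensions \cite{NNdef,Vaq2}, so it is useful to know what limit key polynomials look like.

A limit step comes from a set $\qq$ of key polynomials of a common degree $m$, whose values $\ga_Q=\nu(Q)$ have no maximum. A \emph{limit key polynomial} is a monic $F$ of least degree whose truncated values $\nu_Q(F)$ do not stabilize. Let $\dl$ be the initial segment generated by these values, and expand
\[
F=F_{Q,0}+F_{Q,1}Q+\cdots+F_{Q,D}Q^D,\qquad \deg F_{Q,j}<m.
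\]
A monomial whose value exceeds $\dl$ can be erased, and what remains is still a limit key polynomial. Let $J$ collect the indices $j$ for which $\nu(F_{Q,j}Q^j)>\dl$ for all large $Q$. Let $B$ be the set of remaining indices, and let $\bct$ consist of those $j\in B$ for which $\nu(F_{Q,j})$ is ultimately constant.

For $m=1$, I. Kaplansky showed that one can get rid of the positive exponents that are not powers of $p$ \cite[Lemma 10]{Kap}. For bounded sets $\qq$ in rank one, this was extended to all $m$ in \cite{hos}. Simpler proofs were then found by M. de Moraes and J. Novacoski \cite{MN}, and by Novacoski and M. Spivakovsky \cite{NS2023}. Building on the latter, Novacoski \cite{N2023} obtained
\begin{equation}\label{ppower}
\bct=B\setminus\{0\}\subseteq\{p^e\mid e\in\N_0\},
\end{equation}
and related $B$ to F.-V. Kuhlmann's distinction between dependent and independent defect \cite{Kuhl}.

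E. Nart and Novacoski removed the restriction on the rank \cite[Theorem 4.10, Corollary 4.11, Theorem 4.12]{NN}. They proved that \eqref{ppower} holds whenever $\qq$ is \emph{vertically bounded}, and that
\[
F_{Q,0}+\sum\nolimits_{j\in\bct}F_{Q,j}Q^j
\]
is then a \emph{minimal} limit key polynomial for all large $Q$. Their argument uses graded algebras, the asymptotics of the level function, and Hahn's embedding theorem together with a classification of cuts. It also takes as input a formula for $\deg F$ from \cite{AFFGNR}, the fact that the defect is a power of $p$, and the adaptation of Kaplansky's comparison lemma in \cite[Lemma 4.1]{NS2023}.

The purpose of this note is to prove the same theorem without any of these tools. The idea is that, modulo terms of value larger than $\dl$, the $k$-th derivative of $F$ with respect to $Q$ does not depend on $Q$. More precisely, for each $k\ge1$ there is a single polynomial $f_k$, of degree less than $\deg F$, such that
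\[
f_kQ^k\equiv\sum\nolimits_{j\ge k}\binom jk F_{Q,j}Q^j\qquad\mbox{for all large }Q.
\]
By the minimality of $\deg F$, the left-hand side is congruent to one monomial, of exponent $k$. We then compare coefficients. The term $j=k$ gives the equality in \eqref{ppower}, and the terms $j>k$ give the inclusion.

Several ingredients come from the papers above. The polynomials $f_k$ and the Taylor expansion in Proposition \ref{derivative} are those of \cite{NS2023}, which follows Kaplansky, and the error estimate in that proof corresponds to \cite[Lemma 4.2]{NS2023}. Lemma \ref{division}(ii) is a variant of \cite[Lemma 2.12(vi)]{MN}. The erasing of monomials in Lemma \ref{ends} and Theorem \ref{main} follows \cite[Sections 3 and 4]{MN}, \cite[Section 3]{N2023} and \cite[Proposition 2.12]{NN}. What is new is the reduction of \eqref{ppower} to the congruence above, with all errors controlled by one lemma that needs neither levels nor suprema.

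Sections \ref{secKP} and \ref{secLKP} set up the notation and prove two easy lemmas. The theorem is proved in Section \ref{secVB} (Theorems \ref{mainVB} and \ref{main}), where we also recover the formula for $\deg F$ as a consequence. We do not treat the vertically unbounded case, for which \cite{NN} has partial results.

\section{Key polynomials and truncations}\label{secKP}
Let $\nu\colon\kx\to\Lambda\cup\{\infty\}$ be a valuation extending $v$, where $\Lambda$ is a divisible ordered abelian group. Given a monic nonconstant $Q$, every $f\in\kx$ has a unique \textbf{$Q$-expansion}, which defines the \textbf{truncation} $\nu_Q$:
\[
f=\sum\nolimits_{j\ge0}f_{Q,j}Q^j,\quad \deg f_{Q,j}<\deg Q;\qquad \nu_Q(f)=\min\nolimits_j\nu(f_{Q,j}Q^j).
\]

We call $Q$ a \textbf{key polynomial} for $\nu$ if $\epsilon(f)<\epsilon(Q)$ for all $f$ of smaller degree. Here $\epsilon(f)=\max_{s\ge1}(\nu(f)-\nu(\partial_sf))/s$, where the $\partial_s$ are the Hasse--Schmidt derivatives. By convention, $\epsilon(f)=-\infty$ for constant $f$, and $\epsilon(f)=\infty$ for nonconstant $f$ with $\nu(f)=\infty$. This definition enters only through the following basic fact.

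\begin{theorem}[{\cite[Proposition 2.6]{NS2018}}]
If $Q$ is a key polynomial for $\nu$, then $\nu_Q$ is a valuation on $\kx$.
\end{theorem}

From now on, $\qq$ is a nonempty set of key polynomials of degree $m$, whose values $\ga_Q=\nu(Q)$ are distinct and have no maximum. We order $\qq$ by these values. This covers the families considered in \cite{NN}.

Every $\nu_Q$ agrees with $\nu$ on polynomials of degree less than $m$. If $P<Q$ in $\qq$, then $P-Q$ is such a polynomial, and its value is $\ga_P$. Therefore,
\begin{equation}\label{PQ}
\nu_P(Q)=\nu_Q(P)=\ga_P\qquad\mbox{for all }P\le Q\mbox{ in }\qq.
\end{equation}

\begin{lemma}\label{division}
Let $P\le Q$ in $\qq$, and let $f\in\kx$ have degree less than $(n+1)m$. Then:
\begin{enumerate}
\item[(i)] $\nu_P(f)\le\nu_Q(f)\le\nu_P(f)+n(\ga_Q-\ga_P)$.
\item[(ii)] $\nu_Q(f-f_{Q,0})\ge\nu_P(f)+\ga_Q-\ga_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
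(i) Apply $\nu_Q$ to the $P$-expansion of $f$, and $\nu_P$ to its $Q$-expansion. By \eqref{PQ},
\begin{align*}
\nu_Q(f)&\ge\min\nolimits_j\{\nu(f_{P,j})+j\ga_P\}=\nu_P(f),\\
\nu_P(f)&\ge\min\nolimits_j\{\nu(f_{Q,j})+j\ga_P\}\ge\nu_Q(f)-n(\ga_Q-\ga_P).
\end{align*}

(ii) Write $f-f_{Q,0}=gQ$. Since $\nu_P(f_{Q,0})=\nu(f_{Q,0})\ge\nu_Q(f)\ge\nu_P(f)$, we have $\nu_P(g)+\ga_P=\nu_P(gQ)\ge\nu_P(f)$. Hence $\nu_Q(gQ)\ge\nu_P(g)+\ga_Q\ge\nu_P(f)+\ga_Q-\ga_P$.
\end{proof}

\section{Limit key polynomials}\label{secLKP}
A polynomial $f$ is \textbf{stable} if $\nu_Q(f)$ is constant for all large $Q\in\qq$. Polynomials of degree less than $m$ are stable, and so are products of stable polynomials. By \eqref{PQ}, the members of $\qq$ are stable too.

Assume that unstable polynomials exist, and let $\mi$ be their least degree. The monic unstable polynomials of degree $\mi$ are the \textbf{limit key polynomials} for $\qq$, and they form a set $\kpi$. We fix $F\in\kpi$ and put $D=\lfloor\mi/m\rfloor\ge1$.

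The values $\nu_Q(F)$ are nondecreasing and have no maximum. Let $\dl$ be the initial segment of $\Lambda$ that they generate. Any $\alpha\in\Lambda\cup\{\infty\}$ either satisfies $\alpha>\dl$, or lies in $\dl$. In the second case, $\alpha<\nu_S(F)$ for all large $S\in\qq$.

\subsection{Congruences}
For $Q\in\qq$ and $f,g\in\kx$, we write
\[
f\equiv_Qg\quad\mbox{ if }\quad\nu_Q(f-g)>\dl.
\]
These congruences can be added, and multiplied by integers. The following rules are clear from Lemma \ref{division}(i) and the definition of $\nu_Q$.
\begin{enumerate}
\item[(C1)] If $f\equiv_Qg$, then $f\equiv_Rg$ for all $R\ge Q$.
\item[(C2)] If $f\equiv_Qg$, then $f_{Q,j}Q^j\equiv_Qg_{Q,j}Q^j$ for all $j$.
\item[(C3)] If $f\equiv_Qg$ and $\nu_Q(f)\in\dl$, then $\nu_Q(g)=\nu_Q(f)$.
\item[(C4)] If $g\equiv_QF$, then $\nu_S(g)=\nu_S(F)$ for all $S\ge Q$, so $g$ is unstable.
\end{enumerate}

In this notation, the sets of the Introduction are
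\begin{align*}
J&=\{0\le j\le D\mid F_{Q,j}Q^j\equiv_Q0\mbox{ for all large }Q\},\qquad B=\{0,\dots,D\}\setminus J,\\
\bct&=\{j\in B\mid \nu(F_{Q,j})\mbox{ is constant for all large }Q\}.
\end{align*}

\begin{lemma}\label{ends}
For every $Q\in\qq$, we have $F_{Q,0}\not\equiv_Q0$ and $F_{Q,D}Q^D\not\equiv_Q0$. Thus $0,D\in B$. Moreover, $0\notin\bct$.
\end{lemma}

\begin{proof}
The polynomial $F-F_{Q,D}Q^D$ has degree less than $\mi$, and $F-F_{Q,0}$ is $Q$ times a polynomial of degree less than $\mi$. Both are stable, so by (C4) neither is congruent to $F$. Finally, the values $\nu(F_{Q,0})$ lie in $\dl$ and satisfy $\nu(F_{Q,0})\ge\nu_Q(F)$, so they are not ultimately constant.
\end{proof}

\subsection{Minimal limit key polynomials}
For $N\subseteq\{0,\dots,D\}$ and $f\in\kx$, put $f_{Q,N}=\sum_{j\in N}f_{Q,j}Q^j$.

\begin{definition}[{\cite[Definition 2.11]{NN}}]
A limit key polynomial $G$ is \textbf{minimal} if there are $Q$ and $N$ with $G=G_{Q,N}$ such that:
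\begin{itemize}
\item $G_{R,N}\in\kpi$ for every $R\ge Q$;
\item for each $\ell\in N$, the $R$ with $G_{R,N\setminus\{\ell\}}\notin\kpi$ are cofinal in $\qq$.
\end{itemize}
\end{definition}

\section{Vertically bounded sets}\label{secVB}

\begin{definition}
The set $\qq$ is \textbf{vertically bounded} if, for every $P\in\qq$ and every rational $q>1$, some $Q\in\qq$ satisfies
\[
q(\ga_Q-\ga_P)>\ga_S-\ga_P\qquad\mbox{for all }S\in\qq.
\]
\end{definition}

In \cite{NN}, this is phrased in terms of the initial segment $\ga^L$ generated by the $\ga_Q$: for all $a\in\ga^L$ and $q>1$, there is $b\in\ga^L$ with $q(b-a)>\ga^L-a$. Taking $a=\ga_P$ and $\ga_Q\ge b$ gives the condition above, and the converse follows by taking $\ga_P\ge a$.

\emph{In the rest of the paper, $\qq$ is vertically bounded.} We use this hypothesis only through the next lemma.

\begin{lemma}\label{reduce}
For each $P\in\qq$ there is $P^*>P$ in $\qq$ such that
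\begin{equation}\label{star}
\nu_{P^*}(F)+\ga_{P^*}-\ga_P>\dl.
\end{equation}
Moreover, for all $Q\ge P^*$, $f\in\kx$ and $j\ge0$,
\begin{equation}\label{red}
\nu_P(f)+j\ga_Q\ge\nu_{P^*}(F)\quad\Longrightarrow\quad fQ^j\equiv_Qf_{Q,0}Q^j.
\end{equation}
\end{lemma}

\begin{proof}
The definition, with $q=1+1/D$, provides $P^*$ such that $D(\ga_S-\ga_{P^*})<\ga_{P^*}-\ga_P$ for all $S$. In particular, $P^*>P$. For $S\ge P^*$, Lemma \ref{division}(i) gives
\[
\nu_S(F)\le\nu_{P^*}(F)+D(\ga_S-\ga_{P^*})<\nu_{P^*}(F)+\ga_{P^*}-\ga_P,
\]
which proves \eqref{star}. Under the hypothesis of \eqref{red}, Lemma \ref{division}(ii) gives
\[
\nu_Q\big((f-f_{Q,0})Q^j\big)\ge\nu_P(f)+j\ga_Q+\ga_Q-\ga_P\ge\nu_{P^*}(F)+\ga_{P^*}-\ga_P>\dl.\qedhere
\]
\end{proof}

\subsection{Derivatives of $Q$-expansions}
Choose any $P_0\in\qq$ and fix $P=P_0^*$. Let $L(X)=\sum_iF_{P,i}X^i$, so that $F=L(P)$. Taking Hasse--Schmidt derivatives with respect to $X$, define
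\[
f_k=(\partial_kL)(P)=\sum\nolimits_{i\ge k}\binom ikF_{P,i}P^{i-k},\qquad 1\le k\le D.
\]
Since $\deg f_k<\mi$, each $f_k$ is stable. Let $\be_k\in\Lambda\cup\{\infty\}$ be the value of $\nu_Q(f_k)$ for large $Q$.

\begin{proposition}\label{derivative}
For all $Q>P$ and $1\le k\le D$,
\begin{equation}\label{cong}
f_kQ^k\equiv_Q\sum\nolimits_{j\ge k}\binom jkF_{Q,j}Q^j.
\end{equation}
\end{proposition}

\begin{proof}
Put $h=P-Q$ and expand
\[
L(h+X)=\sum\nolimits_jA_jX^j,\qquad A_j=\sum\nolimits_{i\ge j}\binom ijF_{P,i}h^{i-j}.
\]
Evaluating at $X=Q$, before and after applying $\partial_k$, we obtain
\[
F=\sum\nolimits_jA_jQ^j,\qquad f_kQ^k=\sum\nolimits_{j\ge k}\binom jkA_jQ^j.
\]
It therefore suffices to prove that $A_jQ^j\equiv_QF_{Q,j}Q^j$ for all $j$.

The valuation $\nu_{P_0}$ agrees with $\nu$ on $h$ and on each $F_{P,i}$. As $\nu(h)=\ga_P<\ga_Q$, we get
\[
\nu_{P_0}(A_j)+j\ga_Q\ge\min\nolimits_{i\ge j}\{\nu(F_{P,i})+i\ga_P\}\ge\nu_P(F).
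\]
Since $P=P_0^*$, \eqref{red} yields $A_jQ^j\equiv_Qr_jQ^j$, where $r_j=(A_j)_{Q,0}$. Thus $F$ is congruent to the $Q$-expansion $\sum_jr_jQ^j$. By (C2), $F_{Q,j}Q^j\equiv_Qr_jQ^j\equiv_QA_jQ^j$.
\end{proof}

\begin{corollary}\label{compare}
For all large $Q$ and all $1\le k\le D$,
\[
F_{Q,k}Q^k\equiv_Qf_kQ^k,\qquad\mbox{and}\qquad\binom jkF_{Q,j}Q^j\equiv_Q0\quad\mbox{for }k<j\le D.
\]
\end{corollary}

\begin{proof}
Take $P_1>P$ such that $\nu_Q(f_k)=\be_k$ for all $k$ and all $Q\ge P_1$. Let $Q\ge P_1^*$. Every term on the right of \eqref{cong} has $\nu_Q$-value at least $\nu_Q(F)$, so
\[
\nu_{P_1}(f_k)+k\ga_Q=\nu_Q(f_kQ^k)\ge\nu_Q(F)\ge\nu_{P_1^*}(F).
\]
By \eqref{red}, $f_kQ^k\equiv_Q(f_k)_{Q,0}Q^k$. Hence the $Q$-expansion on the right of \eqref{cong} is congruent to a single monomial of exponent $k$. By (C2), its terms with $j>k$ are congruent to zero, and \eqref{cong} reduces to $f_kQ^k\equiv_QF_{Q,k}Q^k$.
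\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{mainVB}
If $\qq$ is vertically bounded, then $\bct=B\setminus\{0\}$, and every element of $\bct$ is a power of $p$. Moreover, there is $Q_0\in\qq$ such that, for all $Q\ge Q_0$ and $0\le j\le D$,
\begin{equation}\label{exact}
F_{Q,j}Q^j\equiv_Q0\quad\Longleftrightarrow\quad j\in J.
\end{equation}
\end{theorem}

\begin{proof}
Let $1\le k\le D$, and apply the first congruence of Corollary \ref{compare}. If $\be_k+k\ga_Q>\dl$ for some $Q$, then the same holds for all larger $Q$, and $k\in J$. Otherwise, (C3) gives
\[
\nu(F_{Q,k}Q^k)=\be_k+k\ga_Q\in\dl\qquad\mbox{for all large }Q,
\]
so that $k\in\bct$. Together with Lemma \ref{ends}, this proves $\bct=B\setminus\{0\}$ and \eqref{exact}.

Now suppose that $1\le j\le D$ is not a power of $p$. Then $v\big(\binom jk\big)=0$ for some $1\le k<j$. Indeed, if $p=1$, take $k=1$. If $p>1$, let $k$ be the largest power of $p$ dividing $j$. From $(1+X)^j\equiv(1+X^k)^{j/k}\pmod p$ we get $\binom jk\equiv j/k\not\equiv0\pmod p$. The second congruence of Corollary \ref{compare} now shows that $j\in J$.
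\end{proof}

\begin{theorem}\label{main}
Let $\qq$ be vertically bounded and $F\in\kpi$. For every $Q\ge Q_0$,
\[
G=F_{Q,0}+\sum\nolimits_{j\in\bct}F_{Q,j}Q^j
\]
is a minimal limit key polynomial. More precisely, for all $R\ge Q$ we have $G_{R,B}\in\kpi$, while $G_{R,B\setminus\{\ell\}}$ is stable for each $\ell\in B$.
\end{theorem}

\begin{proof}
By Theorem \ref{mainVB}, $G=F_{Q,B}=G_{Q,B}$ and $G\equiv_QF$. Let $R\ge Q$. By (C1) and (C2),
\begin{equation}\label{GF}
G_{R,j}R^j\equiv_RF_{R,j}R^j\qquad\mbox{for all }j.
\end{equation}
Hence $G_{R,B}\equiv_RF_{R,B}\equiv_RF$, and $G_{R,B}$ is unstable by (C4). Since $D\in B$, both $F-G$ and $G-G_{R,B}$ have degree less than $Dm\le\mi$. So $G_{R,B}$ is monic of degree $\mi$, and it belongs to $\kpi$.

Let $\ell\in B$. By \eqref{exact} and \eqref{GF}, the value $\alpha=\nu(G_{R,\ell}R^\ell)$ lies in $\dl$. For all large $S$, \eqref{PQ} and (C4) give
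\[
\nu_S(G_{R,\ell}R^\ell)=\alpha<\nu_S(F)=\nu_S(G_{R,B}).
\]
Therefore $\nu_S(G_{R,B\setminus\{\ell\}})=\alpha$ for all large $S$.
\end{proof}

\subsection{Complements}
The proof of the theorem is complete. We close by recovering some facts which \cite{NN} establishes or quotes along the way.

\begin{remark}
The segment $\dl$ and the sets $J$, $B$ do not depend on $F$. If $F'\in\kpi$, then $F-F'$ has degree less than $\mi$, so it has a stable value $\alpha$. If $\alpha$ were in $\dl$, we would have $\nu_S(F')=\alpha$ for all large $S$, which is impossible. Thus $F'\equiv_QF$ for large $Q$, and (C2) and (C4) apply.
\end{remark}

The \textbf{defect} $d$ of $\qq$ is the ultimate value of the largest index $j$ with $\nu(F_{Q,j}Q^j)=\nu_Q(F)$. The equality $\mi=dm$ below is \cite[Theorem 4.9]{AFFGNR}. The first half of our proof adapts \cite[Proposition 3.5]{MN}.

\begin{corollary}
If $\qq$ is vertically bounded, then $\mi=Dm$ and $\nu_Q(F)=D\ga_Q$ for all large $Q$. Hence $d=D$, and $d$ is a power of $p$.
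\end{corollary}

\begin{proof}
The polynomial $P=P_0^*$ is irreducible, because a proper factorization would give $\nu_{P_0}(P)=\nu(P)$, against \eqref{PQ}. Choose $b$ of degree less than $m$ with $(bF_{P,D})_{P,0}=1$. The value $\nu(b)$ is finite, as $\nu_P(bF_{P,D})\le0$. The polynomial $E=\sum_j(bF_{P,j})_{P,0}P^j$ is monic of degree $Dm$. By Lemma \ref{division}(ii) and \eqref{star},
\[
\nu_P(bF-E)\ge\nu(b)+\nu_P(F)+\ga_P-\ga_{P_0}>\nu(b)+\dl.
\]
So $\nu_S(E)=\nu(b)+\nu_S(F)$ for all $S\ge P$, and $E$ is unstable. It follows that $\mi=Dm$, and that $F_{Q,D}=1$ for all $Q$.

Let $Q$ be large. The minimum defining $\nu_Q(F)$ is attained at some $j>0$, since otherwise $\nu_S(F)=\nu(F_{Q,0})$ for all $S\ge Q$. By Theorem \ref{mainVB}, $j\in\bct$, so $\be_j+j\ga_Q=\nu_Q(F)\le D\ga_Q$. If $j<D$, then $R=Q^*$ satisfies
\[
D\ga_R\ge\be_j+j\ga_R+\ga_R-\ga_Q\ge\nu_R(F)+\ga_R-\ga_Q>\dl,
\]
which contradicts Lemma \ref{ends}. Thus $j=D$, so $d=D\in\bct$ is a power of $p$.
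\end{proof}

\begin{thebibliography}{99}

\bibitem{AFFGNR} M. Alberich-Carrami\~nana, A. F. Boix, J. Fern\'andez, J. Gu\`ardia, E. Nart and J. Ro\'e, \emph{Of limit key polynomials}, Illinois J. Math. \textbf{65} (2021), 201--229.

\bibitem{hos} F. J. Herrera Govantes, W. Mahboub, M. A. Olalla Acosta and M. Spivakovsky, \emph{Key polynomials for simple extensions of valued fields}, arXiv:1406.0657.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{Kuhl} F.-V. Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. \textbf{54} (2010), 397--448.

\bibitem{mcla} S. Mac Lane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{MN} M. de Moraes and J. Novacoski, \emph{Limit key polynomials as $p$-polynomials}, J. Algebra \textbf{579} (2021), 152--173. Numbering as in arXiv:2009.04349.

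\bibitem{NNdef} E. Nart and J. Novacoski, \emph{The defect formula}, Adv. Math. \textbf{428} (2023); arXiv:2207.11119.

\bibitem{NN} E. Nart and J. Novacoski, \emph{Minimal limit key polynomials}, arXiv:2311.13558.

\bibitem{N2023} J. Novacoski, \emph{A characterization for the defect of rank one valued field extensions}, arXiv:2210.09157.

\bibitem{NS2018} J. Novacoski and M. Spivakovsky, \emph{Key polynomials and pseudo-convergent sequences}, J. Algebra \textbf{495} (2018), 199--219.

\bibitem{NS2023} J. Novacoski and M. Spivakovsky, \emph{On stable and fixed polynomials}, arXiv:2203.00576.

\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3439--3481.

\bibitem{Vaq2} M. Vaqui\'e, \emph{Famille admissible de valuations et d\'efaut d'une extension}, J. Algebra \textbf{311} (2007), 859--876.

\end{thebibliography}

\end{document}
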